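\documentclass{amsart}
\usepackage{amsmath,amssymb,tipa,enumitem}
\usepackage[round]{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eR}{\mathbf{R}}
\newcommand{\eD}{\mathbf{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bool}{\mathbf{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\shape}{\mathord{\text{\textup{\textesh}}}}
\newcommand{\apart}{\mathbin{\#}}
\newcommand{\brck}[1]{\Vert #1\Vert}
\newcommand{\clamp}{\operatorname{clamp}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Rb}{\textup{R$\flat$}}
\newcommand{\ACN}{\textup{AC$_{\mathbb N}$}}
\newcommand{\ax}[1]{\textup{\{#1\}}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
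\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Real cohesion and Brouwer's theorem]{What real cohesion proves about Brouwer's fixed-point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman proved Brouwer's fixed-point theorem for the $2$-disc in real-cohesive homotopy type theory. His proof uses the real-cohesion axiom, univalence, crisp excluded middle, and a form of Markov's principle called Axiom~T. We show that real cohesion by itself makes every crisp real function on the Hilbert cube uniformly continuous. This gives the fixed-point theorem in every dimension, without univalence or Axiom~T. We then determine when the approximate fixed-point theorem extends to maps that are not crisp. It does in dimension one, and it does in all dimensions under Axiom~T. Without that axiom it can fail in every dimension $\ge 2$. The counterexample is a cohesive $\infty$-topos built from cones of Turing degrees. It also refutes Shulman's conjecture that Axiom~T follows from real cohesion and crisp excluded middle.
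\end{abstract}

\maketitle

\section{Introduction}

\subsection*{On fixed points and their axioms}

In the real-cohesive type theory of \citet{S18}, every type carries a topology and constructions depend continuously on their ordinary variables. Dependence on a \emph{crisp} variable, written $x::A$, is allowed to be discontinuous, as is a conclusion under the modality $\sharp$. One axiom ties this topology to the Dedekind reals $\R$:
\begin{quote}
\textbf{Axiom \Rb.} A crisp type $A$ is discrete exactly when the inclusion of constant functions $A\to(\R\to A)$ is an equivalence.
\end{quote}

Let $\D^n$ be the closed unit ball in $\R^n$. The main theorem of \citet[Theorem~12.4]{S18} says that every $f:\D^2\to\D^2$ sharply has a fixed point. Besides \Rb, it assumes univalence (UA), excluded middle for crisp propositions (LEM), and
\begin{quote}
\textbf{Axiom T.} The proposition $x>0$ is codiscrete for each $x:\R$.
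\end{quote}
Under LEM and \Rb, this is the analytic Markov principle $\neg(x\le0)\to x>0$. A companion result \citep[Theorem~12.6]{S18} gives approximate fixed points of crisp self-maps of $\D^2$ from UA and \Rb.

Three questions about these hypotheses are left open there. Shulman conjectures that T follows from LEM and \Rb\ (\S8.3). He asks whether crispness can be removed from the approximate fixed-point and intermediate value theorems (after Theorems~11.4 and~12.6). He also asks for a description of the functions $\R^n\to\R$ (after Corollary~11.6). We answer all three. Our positive results on fixed points are as follows.

\begin{thm}\label{thm:main}\ax{\Rb}
Let $n:\N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every crisp $f::\D^n\to\D^n$ and $\eps>0$ there exists $x$ with $|f(x)-x|<\eps$.
\item If \textup{LEM} holds, then every $f:\D^n\to\D^n$ satisfies $\sharp\brck{\sum_{x:\D^n}f(x)=x}$.
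\item If $n=1$, or if \textup{T} holds, then \textup{(i)} is true without the crispness of $f$.
\end{enumerate}
\end{thm}

Univalence is not used. Parts (i) and (ii) hold for the Hilbert cube and all its crisp retracts. The conclusion of (ii) does have classical content: for $n\ge1$ it implies the lesser limited principle of omniscience (LLPO), and under crisp countable choice it is equivalent to LLPO (Theorem~\ref{thm:llpo}).

The restriction in (iii) cannot be lifted, even with Shulman's sharp axiom of choice (AC).

\begin{thm}\label{thm:counter}
There is a local $\infty$-topos satisfying \Rb, \textup{LEM} and \textup{AC} in which \textup{T} is false, and in which the sentence
\[ \forall (f:\D^n\to\D^n).\ \exists (x:\D^n).\ |f(x)-x|<\tfrac12 \]
is false for every $n\ge2$.
\end{thm}

\subsection*{Continuity from connectedness}

The main step towards Theorem~\ref{thm:main} is that \Rb\ alone makes all crisp functions $[0,1]^{\N}\to\R$ uniformly continuous (Theorem~\ref{thm:cube}). The closest earlier result is \citet[Theorem~11.5]{S18}, which uses T to prove that a crisp function of one variable is continuous at each crisp point. We keep his idea of studying the components of the sets on which a function is nearly constant. The uses of T are replaced by composing the function with suitable piecewise linear maps.

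From uniform continuity, the route to fixed points through Sperner's lemma and a minimum principle is standard in constructive analysis; see \citet{H12} and \citet{K26}. We go through it to check that it works for Dedekind reals with only the choice principles stated. Thus, unlike Shulman's, our proof needs no higher homotopy theory. For later work on that side of real cohesion, see \citet{M19}.

\citet{CCGM} prove an exact Brouwer theorem in synthetic Stone duality. Their axioms are incompatible with \Rb: they make $[0,1]$ a quotient of $\bool^{\N}$, which under \Rb\ would make it discrete. The difference between dimensions one and two has a precedent for pointwise continuous maps. For these the approximate theorem is constructive in dimension one \citep{F20}, while in dimension two it is equivalent to a fan theorem \citep{V09}. We use Frank's bisection for Theorem~\ref{thm:main}(iii), and a parametrized form of the recursive counterexample of \citet{O63} for Theorem~\ref{thm:counter}.

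\subsection*{Outline of the paper}

In \S\ref{sec:components} we study components of crisp sets, and in \S\ref{sec:uc} we prove uniform continuity. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in \S\ref{sec:bfp}, and part (iii) in \S\ref{sec:noncrisp}. The model is built in \S\ref{sec:model}, which can be read independently.

\subsection*{On axioms and notation}

In \S\S\ref{sec:components}--\ref{sec:noncrisp} we work in the spatial type theory of \citet{S18}, with its standing assumptions of function extensionality, propositional extensionality and propositional resizing. Further axioms are listed in braces. Existence and disjunction are truncated. We write $x\apart y$ for $|x-y|>0$, and put $\I=[0,1]$ and $\clamp(t)=\max(0,\min(1,t))$.

Section~\ref{sec:model} is classical mathematics, and Theorem~\ref{thm:counter} is a statement about a topos. Reading it as an underivability result presupposes the interpretation of spatial type theory in local toposes, as for the countermodel in \citet[Remark~7.5 and Example~8.34]{S18}. We do not develop that interpretation here; see \citet{S19,S23} for the semantics of universes and of modalities.

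\section{Components}\label{sec:components}

We use the following facts, all available under \Rb. The numbers refer to \citet{S18}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} All propositions are discrete, as are $\bool$, $\N$, $\Z$, $\Q$ and the Cauchy reals. Discrete types are closed under $\sum$, and a crisp set-quotient of a crisp discrete set is discrete (6.21, 8.4, 8.8, 8.24, 8.26). By $\flat$-induction, an element of a crisp discrete type may be assumed crisp. We do this silently for integers and rationals.
\item\label{S2} If $A$ is a crisp type and $\brck A$ holds, then in proving a proposition we may assume a crisp $a::A$. Indeed $\brck A\simeq\flat\brck A\simeq\brck{\flat A}$ (8.8, 6.7).
\item\label{S3} For a crisp set $X$, the set $\shape_0X=\brck{\shape X}_0$ is crisp and discrete. The map $X\to\shape_0X$ is surjective, and every function $X\to\bool$, crisp or not, factors through it (8.25, 9.12, 9.14).
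\item\label{S4} In proving a codiscrete goal, all variables may be assumed crisp (3.3).
\end{enumerate}
The fibers of $X\to\shape_0X$ are the \textbf{components} of $X$. By \ref{S1}--\ref{S3}, every point of $X$ lies in the same component as some crisp point.

We also use some constructive facts about $\R$ that need no choice. It is Cauchy complete. If $a<b$, then $a<x$ or $x<b$ for every $x$. Finally, $x\le y$, $x=y$ and falsity are \textbf{stable}, that is, implied by their double negations. In proving a stable goal we may make finitely many classical case distinctions.

Say that $x$ is \textbf{between} $y$ and $y'$ if $\min(y,y')\le x\le\max(y,y')$.

\begin{lem}\label{lem:between}\ax{\Rb}
Let $f::\R\to\R$, let $c$ and $\eta>0$ be rational, and put $U=\{p:\R\mid |f(p)-c|<\eta\}$. If $y$ and $y'$ lie in the same component of $U$, then $|f(x)-c|\le\eta$ for every $x:\R$ between them.
\end{lem}
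\begin{proof}
Put $\zeta=|f(x)-c|$ and suppose $\zeta>\eta$. For $p:U$ let
\[ e(p)=|f(\max(p,x))-c|. \]
If $p\le x$ then $e(p)=\zeta$, and if $x\le p$ then $e(p)<\eta$. By stability, $\eta<e(p)<\zeta$ is impossible. So exactly one of $e(p)>\eta$ and $e(p)<\zeta$ holds, and this defines a function $\chi:U\to\bool$. It takes one value at all $p\le x$ and the other at all $p\ge x$.

Since we seek a contradiction, we may assume $y\le x\le y'$ or $y'\le x\le y$. Then $\chi(y)\ne\chi(y')$, contrary to \ref{S3}.
\end{proof}

Say that $f$ \textbf{varies by at most $\eps$} on $J$ if $|f(x)-f(x')|\le\eps$ for all $x,x'\in J$.

\begin{lem}\label{lem:chain}\ax{\Rb}
Let $f::\R\to\R$ and $\eps>0$. There exist crisp reals $y_0,\dots,y_m$, with $y_0=0$ and $y_m=1$, such that $f$ varies by at most $\eps$ on the set $J_i$ of points between $y_{i-1}$ and $y_i$, for each $1\le i\le m$.
\end{lem}
\begin{proof}
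Take a rational $\eta$ with $0<2\eta<\eps$. The sets $U_j=\{p\mid |f(p)-j\eta|<\eta\}$, for $j:\Z$, cover $\R$. The set $E=\sum_{j:\Z}\shape_0U_j$ of all their components is crisp and discrete.

Say that two elements of $E$ \emph{meet} if some real lies in both. This relation is crisp, reflexive and symmetric. Let $E'$ be the quotient of $E$ by its transitive closure; it is discrete by \ref{S1}. Every real lies in some element of $E$, and any two such elements meet. Hence there is a function $\R\to E'$ sending a real to their common class. By \Rb\ it is constant.

Set-quotients are effective, so there exist $e_1,\dots,e_m:E$ with $0\in e_1$, with $1\in e_m$, and with $e_i$ meeting $e_{i+1}$ in some point $y_i$. Both $y_{i-1}$ and $y_i$ lie in $e_i$, so $f$ varies by at most $2\eta$ on $J_i$ by Lemma~\ref{lem:between}. The type of lists from $0$ to $1$ with this last property is crisp. By \ref{S2} we may take the list to be crisp.
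\end{proof}

The $y_i$ need not increase. However, $\sum_i|y_i-y_{i-1}|\ge1$, so some $J_i$ has positive length. Also, in proving a stable goal, a given point of $\I$ may be assumed to lie in some $J_i$.

\section{Uniform continuity}\label{sec:uc}

Lemma~\ref{lem:chain} does not yet give uniform continuity. Many steps of the chain might be crowded into an interval whose length we cannot bound away from zero. The next lemma rules this out. Let $\tau(t)$ be the distance from $t$ to $2\Z$, defined on $\R$ as the Lipschitz extension of the same function on $\Q$.

\begin{lem}\label{lem:apart}\ax{\Rb}
If $f::\R\to\R$ and $a,b::\R$ satisfy $f(a)\apart f(b)$, then $a\apart b$.
\end{lem}
\begin{proof}
Let $a'=\min(a,b)$ and $\delta=|a-b|$. By stability, $|f(a'+\delta)-f(a')|=|f(a)-f(b)|$. Choose a positive rational $\eta$ smaller than this number.

We first build a zigzag of height $\delta$, without knowing whether $\delta>0$. Put $\delta_k=\max(\delta,2^{-k})$ and $w_k(t)=\delta_k\,\tau(t/\delta_k)$. For $l\ge k$ we have $|w_l(t)-w_k(t)|\le2^{-k}$: the two terms agree if $\delta\ge2^{-k}$, and otherwise both lie in $[0,2^{-k}]$. So the $w_k$ converge to a crisp function $w$. If $\delta>0$, then $w(t)=\delta\,\tau(t/\delta)$.

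Apply Lemma~\ref{lem:chain} to the crisp function $g(t)=f(a'+w(t))$. It gives an interval $J$ of length $\lambda>0$ on which $g$ varies by at most $\eta$. Suppose $0<\delta<\lambda/2$. Then $J$ contains an even and an odd multiple of $\delta$. At these points $g$ takes the values $f(a')$ and $f(a'+\delta)$, a contradiction.

Now either $\delta>0$ or $\delta<\lambda/2$. In the second case we have shown $\neg(\delta>0)$, so $a=b$, contradicting $f(a)\apart f(b)$. Hence $\delta>0$.
\end{proof}

\begin{thm}\label{thm:interval}\ax{\Rb}
Every crisp $f::\I\to\R$ is uniformly continuous.
\end{thm}
\begin{proof}
Extend $f$ to $\R$ by composing with $\clamp$. Given $\eps>0$, take $y_0,\dots,y_m$ from Lemma~\ref{lem:chain}. For each pair $i,l$, either $|f(y_i)-f(y_l)|<\eps$ or $f(y_i)\apart f(y_l)$. In the second case $y_i\apart y_l$, by Lemma~\ref{lem:apart}. There are finitely many pairs, so there exists $\delta>0$ such that
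\[ |y_i-y_l|\le\delta\quad\Longrightarrow\quad|f(y_i)-f(y_l)|<\eps. \]

Let $x,x':\I$ with $|x-x'|\le\delta$. We claim $|f(x)-f(x')|\le3\eps$. This is stable, so we may assume $x\le x'$, $x\in J_i$ and $x'\in J_l$. If $x'\in J_i$ or $x\in J_l$ we are done. Otherwise the right endpoint of $J_i$ and the left endpoint of $J_l$ both lie in $[x,x']$. The values of $f$ at these endpoints then differ by less than $\eps$, and the claim follows.
\end{proof}

Give the Hilbert cube $\I^{\N}$ the metric $d(x,y)=\sum_{i\ge0}2^{-i-1}|x_i-y_i|$. A \textbf{dyadic point} is a finite list of dyadic rationals in $\I$, continued by zeros. A \textbf{cell of level $k$} is a subset obtained by restricting each of the first $k$ coordinates to an interval $[j2^{-k},(j+1)2^{-k}]\subseteq\I$.

\begin{thm}\label{thm:cube}\ax{\Rb}
Every crisp $f::\I^{\N}\to\R$ is uniformly continuous.
\end{thm}
\begin{proof}
We use the space-filling curve of \citet{Sch38}. Fix a crisp bijection $\langle-,-\rangle:\N^2\to\N$, and let $\theta(t)=\clamp(3\tau(t)-1)$. For $\alpha:\N\to\bool$ and $t:\I$ put
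\[ \kappa(\alpha)=\sum_{l\ge0}\frac{2\alpha_l}{3^{l+1}},\qquad
\beta(\alpha)_i=\sum_{j\ge0}\frac{\alpha_{\langle i,j\rangle}}{2^{j+1}},\qquad
L(t)_i=\sum_{j\ge0}\frac{\theta(3^{\langle i,j\rangle}t)}{2^{j+1}}. \]
Modulo $2\Z$, the number $3^l\kappa(\alpha)$ lies in $[0,\frac13]$ if $\alpha_l=0$, and in $[\frac23,1]$ if $\alpha_l=1$. So $\theta(3^l\kappa(\alpha))=\alpha_l$, and therefore $L\circ\kappa=\beta$.

Let $\eps>0$ be rational. By Theorem~\ref{thm:interval}, $f\circ L$ is uniformly continuous. Hence there is a $k$ such that $|f(\beta(\alpha))-f(\beta(\alpha'))|\le\eps$ whenever $\alpha$ and $\alpha'$ agree at all $\langle i,j\rangle$ with $i,j<k$. Any two dyadic points of one cell of level $k$ have binary expansions that agree in this way. So $f$ varies by at most $\eps$ on the dyadic points of such a cell.

Consider the crisp set
\[ A=\{(x,y)\mid |x_i-y_i|<2^{-k}\text{ for all }i<k,\text{ and }|f(x)-f(y)|>2\eps\}. \]
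It suffices to show that $A$ is empty. It contains no pair of dyadic points, since two dyadic points satisfying the first condition lie in cells of level $k$ that share a dyadic point.

Suppose $(x,y)\in A$. By \ref{S2} we may take the pair to be crisp. Define $x^t_i=x_i\max(0,1-it)$ for $t:\I$. The crisp function $t\mapsto f(x^t)$ is continuous by Theorem~\ref{thm:interval}, and $x^0=x$. So $(x^t,y)\in A$ for some rational $t>0$. This crisp point $x^t$ vanishes in all coordinates $i\ge1/t$.

When all coordinates but one are fixed and crisp, $f$ is continuous in the remaining one, again by Theorem~\ref{thm:interval}. We may therefore replace the finitely many other coordinates of $x^t$ by dyadic rationals, one at a time, without leaving $A$. Treating $y$ in the same way gives a pair of dyadic points in $A$, a contradiction.
\end{proof}

Applying this to finitely many coordinates at a time shows that crisp maps $\I^{\N}\to\I^{\N}$ are uniformly continuous. We also obtain the description of functions of several variables.

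\begin{cor}\label{cor:Rn}\ax{\Rb}
Every crisp function $\R^n\to\R$ is uniformly continuous on bounded sets. Restriction identifies these functions with the crisp functions $\Q^n\to\R$ that are uniformly continuous on bounded sets.
\end{cor}
\begin{proof}
For $M:\N$, apply Theorem~\ref{thm:cube} to $v\mapsto f(M(2v_0-1),\dots,M(2v_{n-1}-1))$. Conversely, since $\R$ is complete, a function on $\Q^n$ that is uniformly continuous on bounded sets has a unique continuous extension to $\R^n$. The extension is crisp if the function is.
\end{proof}

\section{The Brouwer fixed-point theorem}\label{sec:bfp}

In this section and the next, $K\subseteq\I^{\N}$ is a crisp subset with a crisp retraction $\rho::\I^{\N}\to K$. The ball $\D^n$ is an example. Embed it affinely in the first $n$ coordinates, and retract using projection and $x\mapsto x/\max(1,|x|)$. On $\D^n$ the metric $d$ is bi-Lipschitz equivalent to the Euclidean one.

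We need the following consequence of the cubical Sperner lemma of \citet{Ku60}. Suppose each point $v$ of a finite cubical grid on $\I^n$ has labels $\ell_i(v)\in\{0,1\}$ for $i<n$, with $\ell_i(v)=v_i$ whenever $v_i\in\{0,1\}$. Then on the vertices of some small cube of the grid, every $\ell_i$ takes both values. This is a finite statement, and its proof by parity is constructive.

\begin{thm}[Approximate fixed points]\label{thm:approx}\ax{\Rb}
For $f::K\to K$ and $\eps>0$ there exists a dyadic point $v$ with $d(f(\rho v),\rho v)<\eps$.
\end{thm}
\begin{proof}
Let $g=f\circ\rho$, regarded as a crisp self-map of $\I^{\N}$. Both $g$ and $\rho$ are uniformly continuous, and $f(\rho v)=\rho(g(v))$. So it suffices to find, for each $\eta>0$, a dyadic $v$ with $d(g(v),v)<4\eta$.

Choose $n$ with $2^{-n}<\eta$, and regard $\I^n$ as a subset of $\I^{\N}$ by appending zeros. Choose a dyadic grid on $\I^n$ of mesh less than $\eta$, such that $g_0,\dots,g_{n-1}$ vary by at most $\eta$ on each small cube. Making finitely many choices, label the grid so that
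\[ \ell_i(v)=0\ \Longrightarrow\ g_i(v)-v_i>-\eta,\qquad
\ell_i(v)=1\ \Longrightarrow\ g_i(v)-v_i<\eta. \]
Since $0\le g_i\le1$, we can respect the boundary condition. Any vertex $v$ of the cube given by Kuhn's lemma has $|g_i(v)-v_i|<3\eta$ for all $i<n$. Hence $d(g(v),v)<4\eta$.
\end{proof}

\begin{thm}[Sharp fixed points]\label{thm:sharp}\ax{LEM, \Rb}
Every $f:K\to K$ satisfies $\sharp\brck{\sum_{x:K}f(x)=x}$. Equivalently, every crisp $f::K\to K$ has a fixed point.
\end{thm}
\begin{proof}
The two forms are equivalent by \ref{S4} and the elimination rule for $\sharp$, so let $f$ be crisp. The crisp function $\varphi(v)=d(f(\rho v),v)$ on $\I^{\N}$ is uniformly continuous. It therefore has an infimum $\mu(Q):\R$ on each cell $Q$, namely the limit of its minima over finer and finer finite dyadic grids. The proof of Theorem~\ref{thm:approx} shows that $\mu(\I^{\N})=0$.

The \emph{children} of $Q$ are the finitely many cells of the next level contained in it. They contain all the dyadic points of $Q$, so
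\begin{equation}\label{eq:min}
\mu(Q)=\min\{\mu(Q')\mid Q'\text{ is a child of }Q\}.
\end{equation}
Cells are indexed by natural numbers, so they may be assumed crisp. By LEM, each equation $\mu(Q')=\mu(Q)$ is then decidable. By \eqref{eq:min} it cannot fail for every child. Let $s(Q)$ be the first child for which it holds.

Iterating $s$ from $\I^{\N}$ gives nested cells with $\mu=0$ and diameters tending to zero. They converge to a point $v$, and $\varphi(v)=0$ by continuity. Thus $v=f(\rho v)$ lies in $K$ and is fixed by $f$.
\end{proof}

This proves parts (i) and (ii) of Theorem~\ref{thm:main}. We can also measure how much of LEM is needed. Recall that \ACN\ is countable choice for crisp families. Recall also that LLPO is equivalent to the statement that every Cauchy real $a$ satisfies $a\le0$ or $a\ge0$ \citep[\S8.3]{S18}. The following is the real-cohesive counterpart of a theorem of \citet{H12}.

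\begin{thm}\label{thm:llpo}\ax{\Rb}
Let $n\ge1$. If every self-map of $\D^n$ sharply has a fixed point, then \textup{LLPO} holds. Under \ACN\ the converse holds too.
\end{thm}
\begin{proof}
A Cauchy real $a$ may be assumed crisp, by \ref{S1}. So the map
\[ x\mapsto(\max(-1,\min(1,x_0+a)),0,\dots,0) \]
has a fixed point $x$. If $a<0$ then $x_0=-1$, and if $a>0$ then $x_0=1$. Since $x_0>-1$ or $x_0<1$, we get $a\ge0$ or $a\le0$.

Conversely, \ACN\ makes every crisp real a Cauchy real \citep[Theorem~6.32]{S18}, so by LLPO any two crisp reals are comparable. For each cell $Q$ there then exists a child attaining the minimum in \eqref{eq:min}. By \ACN\ there exists a function $s$ selecting such children. The rest of the proof of Theorem~\ref{thm:sharp} is unchanged.
\end{proof}

\section{Removing crispness}\label{sec:noncrisp}

The $\sharp$ in Theorem~\ref{thm:sharp} cannot be dropped. Otherwise the map just used would give $a\le0$ or $a\ge0$ for all $a:\R$, contradicting \citet[Theorem~11.7]{S18}. For approximate fixed points there is no such obstruction, and Axiom~T suffices.

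\begin{thm}\label{thm:withT}\ax{\Rb, T}
For every $f:K\to K$ and $\eps>0$ there exists $x:K$ with $d(f(x),x)<\eps$.
\end{thm}
\begin{proof}
Let $(x_j)$ enumerate the images under $\rho$ of the dyadic points, and put
\[ r=\sum_{j\ge0}2^{-j}\max\bigl(0,\ \eps-d(f(x_j),x_j)\bigr). \]
Then $r>0$ if and only if $d(f(x_j),x_j)<\eps$ for some $j$. By T and \ref{S4}, in proving $r>0$ we may assume that $f$ is crisp. Now apply Theorem~\ref{thm:approx}.
\end{proof}

In dimension one we can do without T. The substitute is the following lemma, which we will apply to subsets of a function space.

\begin{lem}\label{lem:barrier}\ax{\Rb}
Let $X$ be a crisp set and $r::X\to\R$ a function that is positive at every crisp point. Suppose that for every $\delta>0$ there exist $0<p<q<\delta$ such that $r$ takes no value in $(p,q)$. Then $r(x)>0$ for all $x:X$.
\end{lem}
\begin{proof}
Given $x$, take a crisp $c$ in its component, and an omitted interval $(p,q)$ with $0<p<q<r(c)$. For each $y:X$, exactly one of $r(y)>p$ and $r(y)<q$ holds. This defines a function $X\to\bool$, which agrees at $x$ and $c$ by \ref{S3}. Hence $r(x)>p$.
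\end{proof}

The next proof evaluates $f$ at a point built from the values of $f$ itself. It is a choice-free relative of the tricks of \citet{I91}.

\begin{lem}\label{lem:seq}\ax{\Rb}
Let $f:\R\to\R$, $c:\R$ and $x:\N\to\R$ be arbitrary, with $|x_m-c|\le2^{-m}$ for all $m$. For every $\eps>0$ there exists $m$ with $|f(x_m)-f(c)|<\eps$.
\end{lem}
\begin{proof}
We may take $\eps$ to be rational. Let $X$ be the crisp set of all triples $(f,c,x)$ as in the statement. Define crisp functions on $X$ by
\[ d_m=|f(x_m)-f(c)|,\qquad r=\sum_{m\ge2}2^{-m}\max(0,1-d_m/\eps). \]
It suffices to show that $r>0$ on $X$. This holds at crisp points, since crisp functions are continuous by Corollary~\ref{cor:Rn}.

Put $t_m=10^{-m}$. Let $b_m:\R\to\I$ be the piecewise linear bump that is $1$ on $[2t_m,3t_m]$ and vanishes outside $(t_m,4t_m)$. These bumps have disjoint supports. Define two more crisp functions on $X$:
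\[ s=c+\sum_{m\ge2}b_m(r)\,(x_m-c),\qquad F=|f(s)-f(c)|. \]
For $m\ge2$ we observe the following.
\begin{itemize}
\item If $2t_m<r<3t_m$, then $s=x_m$. Also $r<2^{-m-1}$, which forces $d_m>\eps/2$. So $F>\eps/2$.
\item If $5t_m<r<6t_m$, then all the bumps vanish at $r$. So $s=c$ and $F=0$.
\end{itemize}
Thus $r$ omits every interval $(2t_m,3t_m)$ on the crisp subset $\{F<\eps/2\}$, and every interval $(5t_m,6t_m)$ on the crisp subset $\{F>0\}$. By Lemma~\ref{lem:barrier}, $r$ is positive on both subsets. Their union is $X$.
\end{proof}

\begin{thm}[Approximate intermediate values]\label{thm:ivt}\ax{\Rb}
Let $g:\I\to\R$ be any function with $g(0)\le0\le g(1)$. For every $\eps>0$ there exists $x:\I$ with $|g(x)|<\eps$.
\end{thm}
\begin{proof}
Extend $g$ to $\R$ by composing with $\clamp$, and write $P$ for the conclusion. We use the interpolated bisection of \citet{F20}. Starting from $a_0=0$, put
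\begin{gather*}
b_m=a_m+2^{-m},\qquad c_m=a_m+2^{-m-1},\\
a_{m+1}=a_m+2^{-m-1}\clamp\bigl(\tfrac12-g(c_m)/\eps\bigr).
\end{gather*}
The intervals $[a_m,b_m]$ are nested, and they shrink to a point $c:\I$.

We claim that for each $m$, either $P$ holds or $g(a_m)\le0\le g(b_m)$. This is given for $m=0$. For the inductive step, one of $|g(c_m)|<\eps$, $g(c_m)>\eps/2$ and $g(c_m)<-\eps/2$ holds. The first gives $P$. In the second case the next interval is $[a_m,c_m]$, and in the third it is $[c_m,b_m]$. This proves the claim.

Now make the same distinction for $g(c)$. If $|g(c)|<\eps$ we are done. If $g(c)>\eps/2$, then Lemma~\ref{lem:seq} gives an $m$ with $g(a_m)>0$, and the claim yields $P$. If $g(c)<-\eps/2$, use $(b_m)$ instead.
\end{proof}

For $f:\D^1\to\D^1$, take $g(t)=(2t-1)-f(2t-1)$. Together with Theorem~\ref{thm:withT}, this completes the proof of Theorem~\ref{thm:main}. Taking $g(t)=f(a+t(b-a))-c$ likewise removes crispness from \citet[Theorem~11.4]{S18}.

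\section{A topos model}\label{sec:model}

We now work classically. Write $\eR$ and $\eD^n$ for the usual real line and ball, keeping $\R$ and $\D^n$ for the internal objects.

The plan is to enlarge the site of Euclidean open sets by a half-plane with some \emph{ideal} points on its edge. No global point of the topos will land on an ideal point, and ideal points will not affect homotopy types. So the axioms LEM, AC and \Rb\ will not detect them. On the other hand, a cover must contain almost all ideal points, and at almost every ideal point $z$ a real number will be computable from $z$. This lets us import a counterexample from recursive analysis.

Discarding small sets to obtain a sheaf model of analysis is an idea found in \citet{FH79}. Our notion of ``almost all'' is the cone filter of \citet{Ma68}.

\subsection{The site}

Identify the middle-thirds Cantor set $C$ with $2^{\N}$. Call $N\subseteq C$ \textbf{thin} if there is an $a\in2^{\N}$ that no element of $N$ computes. Subsets of thin sets are thin. Countable unions of thin sets are thin, as one sees by taking the join of the witnesses. The set $C$ is not thin. Let
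\[ \Gamma=(\eR\times(0,\infty))\cup(C\times\{0\})\subseteq\eR^2, \]
and identify $z\in C$ with $(z,0)$.

\begin{defn}
The objects of the site $\cS$ are the open subsets of $\Gamma$ and the open subsets of the spaces $\eR^k$, $k\ge0$. In an object of the first kind, the points of $C$ are called \textbf{ideal}. All other points of objects are \textbf{ordinary}, and $U^\circ$ denotes the set of ordinary points of $U$.

A morphism $U\to V$ is a continuous map $\phi$ to $V$, defined on $U$ off a thin set of ideal points, such that
\begin{equation}\label{eq:ideal}
\text{if $\phi(p)$ is ideal, then $p$ is ideal and $\phi(p)=p$.}
\end{equation}
Two such maps are identified if they agree on $U^\circ$. A family of open subsets $U_i\subseteq U$ \textbf{covers} $U$ if $U\setminus\bigcup_iU_i$ is a thin set of ideal points.
\end{defn}

The set $U^\circ$ is a Euclidean open set and is dense in $U$. So two representatives of a morphism agree wherever both are defined. By \eqref{eq:ideal}, preimages of thin sets are thin, so morphisms compose.

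Suppose $\phi:U\to V$ is defined off $N$, and $V'\subseteq V$ is open. Any open $U'\subseteq U$ with $U'\setminus N=\phi^{-1}(V')$ is a pullback of $V'$ along $\phi$. It follows that covers are stable under pullback. All objects are second countable, so any family of opens has a countable subfamily with the same union. Since countable unions of thin sets are thin, covers compose, and compatible morphisms on a cover glue uniquely. Thus we have a subcanonical Grothendieck topology. We identify objects with the sheaves they represent.

Let $\HH$ be the $\infty$-topos of hypercomplete sheaves on $\cS$ \citep[\S6.5.2]{L09}. The object $1=\eR^0$ is terminal, and the morphisms $1\to U$ are the ordinary points of $U$.

\begin{lem}\label{lem:local}
$\HH$ is local and two-valued, and it satisfies \textup{LEM} and \textup{AC}.
\end{lem}
\begin{proof}
On presheaves, the global sections functor $p_*B=B(1)$ has the fully faithful right adjoint $p^!A:U\mapsto\prod_{u\in U^\circ}A$. This is a sheaf, because covers are surjective on ordinary points. It is the limit of the truncated sheaves $p^!(\tau_{\le k}A)$, so it is hypercomplete. Hence $\HH$ is local. For a proposition $P$ over $U$, it follows that $\sharp P$ holds exactly when $P$ holds at every ordinary point.

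A subterminal sheaf with a section over a nonempty object has a section over $1$. So the only subterminal objects are $0$ and $1$. Crisp contexts are discrete objects $p^*S$, and $\HH_{/p^*S}\simeq\operatorname{Fun}(S,\HH)$. So every subobject of $p^*S$ is complemented, which is LEM.

The axiom AC says that $\prod_{x:A}\sharp\brck{P(x)}$ implies $\sharp\brck{\prod_{x:A}\sharp P(x)}$ when $A$ is a set. This is a codiscrete proposition, so it suffices to check it for global $A$ and $P$. There it says that if $p_*(\sum_{x:A}P(x))\to p_*A$ is surjective, then it has a section. This is the ordinary axiom of choice for the set $p_*A$.
\end{proof}

\subsection{Real cohesion}

We write $U\Vdash P$ for Kripke--Joyal forcing.

\begin{lem}\label{lem:reals}
The Dedekind real number object $\R$ of $\HH$ is represented by $\eR$.
\end{lem}
\begin{proof}
The subobjects $(q,\infty)$ and $(-\infty,q)$ of $\eR$, for rational $q$, satisfy the axioms of a Dedekind cut, since those axioms concern only intersections and open covers. This gives a map $\eR\to\R$, which we write $g\mapsto x_g$. It is injective, because the restriction of $x_g$ to an ordinary point determines the value of $g$ there.

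Let $x\in\R(U)$. For rationals $a<b$, let $U_{a,b}$ be the largest open subset of $U$ forcing $a<x<b$. For each $k$, the sets $U_{a,b}$ with $b-a<2^{-k}$ form a cover, so they miss only a thin set $N_k$. Let $N=\bigcup_kN_k$, which is thin.

Fix $p\in U\setminus N$. The intervals $(a,b)$ with $p\in U_{a,b}$ intersect pairwise, since no nonempty open set forces falsity. Some of them are arbitrarily short. So their closures have exactly one common point $g(p)$. The function $g$ maps $U_{a,b}\setminus N$ into $[a,b]$. It is therefore continuous, and defines a morphism $U\to\eR$. Moreover $U_{a,b}\Vdash|x-x_g|\le b-a$. Hence $U\Vdash|x-x_g|\le2^{-k}$ for every $k$, and $x=x_g$.
\end{proof}

By the Yoneda lemma, maps $\R^k\to\R$ in $\HH$ are continuous functions, so they are determined by their values at rational points. In particular, the internal arithmetic operations and norm are the usual ones, computed pointwise. A strict inequality is forced on $U$ exactly when it holds off a thin set. A weak inequality, being a negation, is forced exactly when it holds on $U^\circ$. Thus $\D^n(U)$ consists of the morphisms $U\to\eR^n$ with values in $\eD^n$.

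The next proof adapts the usual argument for Euclidean sites; compare \citet{D01} and \citet{Sc13}.

\begin{lem}\label{lem:rflat}
$\HH$ satisfies \Rb.
\end{lem}
\begin{proof}
Over a discrete context, both conditions in \Rb\ can be checked fiber by fiber. So it suffices to show that an object $B$ of $\HH$ is constant if and only if $B\to B^{\R}$ is an equivalence.

By a \emph{ball} we mean an open ball in some $\eR^k$, or a nonempty intersection of $\Gamma$ with an open disc. Every object is covered by balls. If a map of presheaves is an equivalence on all balls, then it and all its iterated diagonals are locally surjective. Such a map therefore becomes an equivalence in the hypercomplete topos $\HH$.

For an $\infty$-groupoid $A$, put $c_A(U)=\Map(\Sing U^\circ,A)$. A cover of $U$ restricts to an open cover of $U^\circ$, and $\Sing$ takes the \v Cech nerve of an open cover to a colimit diagram \citep[Theorem~1.1]{DI04}. So $c_A$ is a sheaf. It is hypercomplete, being the limit of the sheaves $c_{\tau_{\le k}A}$. If $U$ is a ball, then $U^\circ$ is nonempty and convex, so $A\to c_A(U)$ is an equivalence. Hence $c_A$ is the constant object $p^*A$.

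Let $\cS^\circ\subseteq\cS$ be the full subcategory of Euclidean open sets. Its inclusion has the right adjoint $U\mapsto U^\circ$, so $c_A$ is the right Kan extension of its restriction to $\cS^\circ$. The restriction of the presheaf $U\times\eR$ to $\cS^\circ$ is represented by $U^\circ\times\eR$. Consequently
\[ \Map(U\times\eR,c_A)\simeq\Map(\Sing(U^\circ\times\eR),A)\simeq c_A(U). \]
Thus $B\to B^{\R}$ is an equivalence when $B$ is constant.

Conversely, suppose $B\to B^{\R}$ is an equivalence. Let $U$ be a ball, and choose $u\in U^\circ$. For morphisms $\phi:V\to U$ and $g:V\to\eR$, put
\[ h(\phi,g)(p)=(1-t)\,\phi(p)+tu,\qquad\text{where }t=\clamp(g(p)). \]
This is defined and continuous off a thin set. It lies in $U^\circ$ if $t>0$ and equals $\phi(p)$ if $t=0$, so it satisfies \eqref{eq:ideal}. We obtain a map of sheaves $h:U\times\eR\to U$, which is the identity at $0$ and the constant map $u$ at $1$.

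By the hypothesis on $B$, these two endomorphisms of $U$ induce homotopic endomorphisms of $B(U)$. So evaluation at $u$ is inverse to $B(1)\to B(U)$. Since this holds for every ball, $p^*B(1)\to B$ is an equivalence.
\end{proof}

\subsection{A map without approximate fixed points}

Let $\Phi_0,\Phi_1,\dots$ enumerate the oracle machines with rational outputs. A real $x$ is \textbf{$z$-computable} if, for some $e$, we have $|\Phi_e^z(k)-x|<2^{-k}$ for all $k$. A point of $\eR^n$ is $z$-computable if its coordinates are.

\begin{lem}\label{lem:computable}
If $g:U\to\eR^n$ is a morphism, then $g(z)$ is $z$-computable for all ideal points $z$ of $U$ outside a thin set.
\end{lem}
\begin{proof}
We may take $n=1$. Let $a\in2^{\N}$ code the set of triples $(\sigma,k,q)$, with $\sigma$ a finite binary string and $q$ rational, such that $|g(z)-q|<2^{-k}$ for all ideal $z$ that extend $\sigma$ and lie in the domain of $g$. Fix an ideal $z$ in that domain. By continuity, for each $k$ there is such a triple with $\sigma$ an initial segment of $z$. If $z$ computes $a$, it can search for one. The $z$ that do not compute $a$ form a thin set.
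\end{proof}

The next lemma is the example of \citet{O63}, made continuous in an oracle. As in the original, for which see also \citet{P08}, it rests on a cover of the computable reals by intervals of small total length. We give a short proof using homeomorphisms.

\begin{lem}\label{lem:orevkov}
Let $n\ge2$. There are an open set $O\subseteq C\times\eD^n$ and a continuous map $G:O\to\eD^n$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(z,x)\in O$ whenever $x\in\eD^n$ is $z$-computable, and
\item $|G(z,x)-x|\ge\frac12$ for all $(z,x)\in O$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\alpha=1/(2n)$, and choose $M$ with $2^{1-M}<\alpha$. Let $\sigma$ be a binary string of length $k$. For each $e<k$ such that $\Phi_e^\sigma(e+M)$ halts within $k$ steps, querying only bits of $\sigma$, consider the closed interval of radius $2^{-e-M}$ around its output. Let $W_\sigma$ be $(-\alpha,\alpha)$ with these finitely many intervals removed. Their total length is less than $2\alpha$, so $W_\sigma$ is nonempty and open. Put
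\[ V_\sigma=\{x\in(-\alpha,\alpha)^n\mid x_i\in W_\sigma\text{ for some }i\}. \]
These open sets decrease as $\sigma$ is extended. Each is a union of convex slabs $\{x\in(-\alpha,\alpha)^n\mid x_i\in J\}$, where $J$ is a component of $W_\sigma$. Any two slabs with different $i$ intersect. Since $n\ge2$, it follows that $V_\sigma$ is connected.

Choose points $c_\sigma\in V_\sigma$, with $c_\emptyset=0$. Suppose $\sigma'$ extends $\sigma$ by one bit. Then $c_{\sigma'}$ and $c_\sigma$ lie in the connected open set $V_\sigma$. So there is a homeomorphism $h_{\sigma'}$ of $\eR^n$ that takes $c_{\sigma'}$ to $c_\sigma$ and is the identity outside $V_\sigma$. Define $H_\emptyset=\mathrm{id}$ and $H_{\sigma'}=H_\sigma\circ h_{\sigma'}$. Then $H_\sigma$ vanishes only at $c_\sigma$. Moreover, for every extension $\sigma''$ of $\sigma$, the maps $H_{\sigma''}$ and $H_\sigma$ agree outside $V_\sigma$.

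Write $[\sigma]\subseteq C$ for the clopen set of sequences extending $\sigma$. Put
\[ O=\bigcup_\sigma\ [\sigma]\times(\eD^n\setminus\overline{V_\sigma}),\qquad
G(z,x)=-\frac{H_\sigma(x)}{|H_\sigma(x)|}\ \text{ on the $\sigma$th piece.} \]
The formulas agree on overlaps, so $G$ is continuous.

If $x\notin(-\alpha,\alpha)^n$, then $H_\sigma(x)=x$, and so $|G(z,x)-x|=1+|x|$. Otherwise $|x|\le\frac12$, while $|G(z,x)|=1$. This proves (b).

For (a), let $\Phi^z_{e_i}$ compute $x_i$. For a long enough initial segment $\sigma$ of $z$, each $x_i$ lies in the interior of the interval removed on behalf of $e_i$. Then a neighborhood of $x$ misses $V_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemmas~\ref{lem:local} and~\ref{lem:rflat}, $\HH$ is local and satisfies LEM, AC and \Rb. Since it is two-valued, a sentence that is not true in it is false.

Let $r:\Gamma\to\eR$ be the second coordinate. It is positive at every ordinary point, so $\Gamma\Vdash\sharp(r>0)$. But it vanishes on $C$, which is not thin, so $\Gamma\nVdash r>0$. Hence T is false.

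Now let $n\ge2$, and take $O$ and $G$ from Lemma~\ref{lem:orevkov}. The set $O$ is closed in the metric space
\[ Y=(\Gamma^\circ\times\eD^n)\cup O\ \subseteq\ \Gamma\times\eD^n. \]
By Tietze's theorem, followed by the retraction $\eR^n\to\eD^n$, the map $G$ extends to a continuous $F:Y\to\eD^n$.

Let $\phi:U\to\Gamma$ be a morphism and let $g\in\D^n(U)$. We claim that $(\phi(p),g(p))\in Y$ for all $p$ outside a thin set. This is clear when $\phi(p)$ is ordinary. When $\phi(p)$ is ideal it equals $p$, and Lemmas~\ref{lem:computable} and~\ref{lem:orevkov}(a) apply. So $p\mapsto F(\phi(p),g(p))$ is an element of $\D^n(U)$. The construction is natural in $U$. It gives a map of sheaves $\Gamma\times\D^n\to\D^n$, that is, an element $f$ of the function type $\D^n\to\D^n$ at stage $\Gamma$.

Suppose $\Gamma\Vdash\exists x.\,|f(x)-x|<\frac12$. Then there are a countable cover $(U_i)$ of $\Gamma$ and elements $g_i\in\D^n(U_i)$ such that $|F(p,g_i(p))-g_i(p)|<\frac12$ for all $p\in U_i$ outside a thin set. The union of all the exceptional sets is thin, and $C$ is not. So there are $z\in C$ and $i$ with $(z,g_i(z))\in O$ and $|G(z,g_i(z))-g_i(z)|<\frac12$. This contradicts Lemma~\ref{lem:orevkov}(b).
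\end{proof}

\end{document}
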